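\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The number of terms in exact Dixmier averaging]{On the number of terms in exact Dixmier averaging and finite sums of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 46L36, 15A42}
\keywords{Dixmier averaging, finite sums of projections, Horn inequalities}

\begin{abstract}
Let $X\neq0$ be a self-adjoint element of trace zero in a type ${\rm II}_1$ factor. Cao, Fang and Yao showed that the identity is a sum of finitely many orthogonal projections $E_j$ with $E_jXE_j=0$. We determine the least number $N(X)$ of such projections up to an additive constant. For an explicit invariant $\kappa\ge1$ of the spectral distribution of $X$,
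\[
\kappa+1\le N(X)\le \kappa+4+1/\kappa ,
\]
and the projections can be taken of equal trace. The lower bound is attained for every integer $\kappa$. For irrational $\kappa$, our construction uses at most one projection more than the least integer exceeding $\kappa+2+1/\kappa$, and some $X$ need at least $\kappa+2+1/\kappa$. In particular $N(X)\le 2\|X\|/\|X\|_1+5$, where the factor $2$ is optimal. As applications we estimate, with the same accuracy, the number of projections needed to add up to a positive operator and the least order of a nilpotent with given real part. We also characterize the finite sums of projections in $\mathcal B(\mathcal H)$ and in $\sigma$-finite type ${\rm II}_\infty$ factors.
\end{abstract}
\maketitle

\section{Introduction}

How many unitary conjugates of a self-adjoint operator are needed to average it exactly to a scalar? For an $n\times n$ matrix, $n$ conjugates suffice. In a type ${\rm II}_1$ factor $(\M,\tau)$, Dixmier's theorem produces the scalar only as a limit of averages.

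Cao, Fang and Yao \cite{CFY} proved that no limit is needed. If $X=X^*\in\M$, there are orthogonal projections $E_1,\dots,E_N$ with sum $I$ and $E_jXE_j=\tau(X)E_j$; equivalently, $\tau(X)I$ is the average of the conjugates of $X$ by $N$ powers of one unitary. Wen, Fang and Yao \cite{WFY} extended this to finite families of operators. Neither theorem estimates $N$. Wang \cite{Wang} uses them to prove a uniform commutator bound, and has to work around the lack of such an estimate.

We may assume that $\tau(X)=0$, and we write $N(X)$ for the least possible $N$. For matrices with zero diagonal blocks, lower bounds on the number of blocks are known from graph coloring: Hoffman's bound \cite{Hof} and the bounds of Elphick and Wocjan \cite{WE,EW}. When $X$ has two spectral values, the problem is that of writing a scalar as a sum of $N$ projections. Kruglyak, Rabanovich and Samoilenko \cite{KRS} solved it on Hilbert space, and Ozawa \cite[Appendix]{MR} realized their solutions, apart from two endpoints, in the hyperfinite factor.

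We show that one spectral invariant governs $N(X)$ for every $X$. Let $a$ and $b$ be the singular value functions of $X_+$ and $X_-$. Define $\kappa(X)$ to be the least $k\ge1$ such that
\begin{equation}\label{eq:kappa}
\int_\gamma a(t+ks)\,dt+b(s+kt)\,ds\ \le\ \tfrac12\|X\|_1
\end{equation}
for every path $\gamma$ that starts at the origin of the $(t,s)$-plane and is nondecreasing in both coordinates. For example, $\kappa(X)=r$ if the spectrum of $X$ is $\{r,-1\}$ with $r\ge1$.

\begin{thm}[Main Theorem]\label{main}
Let $(\M,\tau)$ be a type ${\rm II}_1$ factor, let $X=X^*\in\M$ be nonzero with $\tau(X)=0$, and put $\kappa=\kappa(X)$.
\begin{enumerate}
\item If $\sum_{j=1}^NU_j^*XU_j=0$ for some unitaries $U_j\in\M$, then $N\ge\kappa+1$. In particular $N(X)\ge\kappa+1$.
\item For every integer $N>\kappa+3+1/\kappa$ there are orthogonal projections $E_1,\dots,E_N\in\M$ with $\tau(E_j)=1/N$ and $E_jXE_j=0$. Hence $\sum_{j=0}^{N-1}W^{-j}XW^j=0$ for a unitary $W\in\M$ with $W^N=I$.
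\item For every $r\ge1$ there is $X_r\in\M$ with $\kappa(X_r)=r$ such that $N(X_r)=r+1$ if $r$ is an integer, and $N(X_r)\ge r+2+1/r$ if $r$ is irrational.
\end{enumerate}
\end{thm}

Thus $\kappa+1\le N(X)\le\kappa+5$. By (3), the constant $3$ in (2) cannot be lowered below $2$. It can be replaced by $2$ for sums of conjugates of a matrix (Proposition \ref{matrix}). We do not know whether it can be in every type ${\rm II}_1$ factor, so this one projection remains undecided. We do not estimate $N$ for the families treated in \cite{WFY}.

The following consequence involves only norms.

\begin{cor}\label{norm}
The conclusion of Theorem \ref{main}(2) holds for every integer $N\ge 2\|X\|/\|X\|_1+4$. On the other hand, $N(X_r)\ge2\|X_r\|/\|X_r\|_1=r+1$.
\end{cor}

The next two applications make Theorems 1.2 and 1.3 of \cite{CFY} quantitative.

\begin{thm}\label{sums}
Let $A\in\M^+$ satisfy $\tau(A)\ge\tau(R_A)$, and suppose that $A$ is not a projection. In a matrix algebra over $\M$, with the trace extending $\tau$, choose a projection $G\ge R_A$ of trace $\tau(A)$, and put $\kappa=\kappa(A-G)$. The least number of projections with sum $A$ lies between $\kappa+1$ and $\kappa+4+1/\kappa$.
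\end{thm}

\begin{thm}\label{nil}
For $X$ and $\kappa$ as in Theorem \ref{main}, the least $N$ such that $X={\rm Re}\,Z$ with $Z\in\M$ and $Z^N=0$ lies between $\kappa+1$ and $\kappa+4+1/\kappa$.
\end{thm}

Because Corollary \ref{norm} is uniform, it can be applied in infinitely many corners at once. Let $\M$ be a $\sigma$-finite factor of type ${\rm I}_\infty$ or ${\rm II}_\infty$. Let $\J$ be the norm closed ideal generated by the finite projections, and $\|\cdot\|_e$ the norm of $\M/\J$. A positive $A$ with $\|A\|_e>1$ is a finite sum of projections, by Choi and Wu \cite{CW} and Halpern, Kaftal, Ng and Zhang \cite{HKNZ}. For $\|A\|_e=1$ these papers give necessary conditions, and \cite{HKNZ,CFY} record that a characterization was not known even in $\mathcal B(\mathcal H)$. For self-adjoint $X\in\J$, put $G_\pm(t)=\int_0^t\mu_u(X_\pm)\,du$ and consider the condition
\begin{equation}\label{eq:dil}
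\exists k\ge1\ \ \forall t>0:\qquad G_+(t)\le G_-(kt)\quad\text{and}\quad G_-(t)\le G_+(kt).
\end{equation}

\begin{thm}\label{infinite}
Let $\M$ be a $\sigma$-finite factor of type ${\rm I}_\infty$ or ${\rm II}_\infty$.
\begin{enumerate}
\item A self-adjoint $X\in\J$ satisfies $E_jXE_j=0$ for some finite family of orthogonal projections with sum $I$ if and only if \eqref{eq:dil} holds.
\item An operator $A\in\M^+$ with $\|A\|_e\le1$ is a finite sum of projections if and only if $A-R_A\in\J$ and $(A-R_A)\oplus(-F)$ satisfies \eqref{eq:dil} for some finite projection $F$, possibly zero.
\end{enumerate}
\end{thm}

The proof of the main theorem does not use the theorems of \cite{CFY,WFY}. It rests on Klyachko's theorem \cite{Kly} and on \cite{KRS}, and it borrows several ideas. Splitting a spectrum along a saturated inequality goes back to Horn \cite{Horn}. Moving an error into ever smaller corners is the method of Fack and de la Harpe \cite{FH}. Our $2\times2$ moves are operator versions of those in \cite{KRS,KNZ,Tetris}. Condition \eqref{eq:kappa} is in the spirit of the uniform majorization of Kalton and Sukochev \cite{KS}.

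Section 2 studies $\kappa$ and states the results we quote. Section 3 proves the main theorem and its first applications. Section 4 treats infinite factors.

\emph{Notation}. Until Section 4, $(\M,\tau)$ is a type ${\rm II}_1$ factor. We write $R_X$ for the range projection, $X_\pm$ for the positive and negative parts, and $\|X\|_1=\tau(|X|)$. For $A\ge0$, let $\mu_u(A)=\inf\{y\ge0:\tau(\chi_A(y,\infty))\le u\}$. A \emph{partition} of a projection is a finite family of orthogonal projections, possibly zero, with that sum. Maximal abelian subalgebras of $\M$ are diffuse, so a projection commuting with $X$ has subprojections of every smaller trace that commute with $X$.

\section{Definitions and preliminary lemmas}

\begin{defn}
A \emph{profile} is a pair $(a,b)$ of nonincreasing, right continuous, compactly supported functions $[0,\infty)\to[0,\infty)$ with a common integral $m$. The lengths of their supports are denoted by $\alpha$ and $\beta$. The profile of a self-adjoint $X$ of trace zero in a finite factor is $a(u)=\mu_u(X_+)$, $b(u)=\mu_u(X_-)$.

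A \emph{path} is a pair $\gamma=(t,s)$ of nonnegative nondecreasing functions on $[0,\infty)$ with $t(x)+s(x)=x$. For $k\ge1$ put
\[
L_k(\gamma)=\int_\gamma a(t+ks)\,dt+b(s+kt)\,ds .
\]
The profile is \emph{$k$-balanced} if $L_k(\gamma)\le m$ for all paths $\gamma$, and $\kappa$ is the least such $k$.
\end{defn}

Since $dt\le d(t+ks)$ and $ds\le d(s+kt)$, the number $L_k(\gamma)$ is $1$-Lipschitz in $(a,b)\in L^1\oplus L^1$. Approximating $a,b$ by continuous functions shows that it is jointly continuous in $k$, $(a,b)$ and $\gamma$, where paths carry the compact topology of locally uniform convergence. It is also nonincreasing in $k$. So a profile is $k$-balanced exactly when $k\ge\kappa$. Rescaling the values or the variable of a profile does not change $\kappa$.

We have $m=\int_\gamma a(t+ks)(dt+k\,ds)=\int_\gamma b(s+kt)(ds+k\,dt)$. Therefore
\begin{equation}\label{eq:id}
\begin{aligned}
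L_k(\gamma)-m&=\int_\gamma\big[a(t+ks)-kb(s+kt)\big]dt\\
&=\int_\gamma\big[b(s+kt)-ka(t+ks)\big]ds .
\end{aligned}
\end{equation}
Paths are the completed graphs $s=\sigma(t)$ of the nondecreasing functions $\sigma:[0,\infty)\to[0,\infty]$. With $a(\infty)=b(\infty)=0$, we get
\begin{equation}\label{eq:sigma}
L_k(\gamma)-m=\int_0^\infty\big[a(t+k\sigma(t))-kb(kt+\sigma(t))\big]dt .
\end{equation}

\begin{lem}\label{basic}
Let $(a,b)$ be a nonzero profile.
\begin{enumerate}
\item If it is $k$-balanced, then $a(ku)\le kb(u)$ and $b(ku)\le ka(u)$ for all $u\ge0$.
\item $\kappa\le(a(0)\beta+b(0)\alpha)/m$. In particular $\kappa(X)\le2\|X\|/\|X\|_1$.
\item If $a=r1_{[0,\alpha)}$ and $b=1_{[0,r\alpha)}$ with $r\ge1$, then $\kappa=r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In \eqref{eq:sigma} take $\sigma=u$ on $[0,h)$ and $\sigma=\infty$ elsewhere. Divide by $h$ and let $h\to0$. The second inequality is symmetric.

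(2) Let $k=(a(0)\beta+b(0)\alpha)/m$; note that $k\ge\beta/\alpha+\alpha/\beta>1$. Given a path, we may assume by symmetry that $t+ks$ reaches $\alpha$ no later than $s+kt$ reaches $\beta$. Let $T\le\beta/k$ be the value of $t$ at that moment. Until then $s\le\alpha/k$. By \eqref{eq:id} and the monotonicity of $b$,
\[
L_k(\gamma)-m\le a(0)T-\int_{\alpha/k}^{\alpha/k+kT}b\le a(0)T-\frac{kT}{\beta}\Big(m-\frac{b(0)\alpha}k\Big)=0 .
\]
For an operator, $\alpha+\beta\le1$ and $m=\|X\|_1/2$.

(3) By (1), $\kappa\ge r$. For $k=r$, the inequality $t+ks<\alpha$ implies $s+kt<r\alpha$, so the first integrand in \eqref{eq:id} is never positive.
\end{proof}

\begin{lem}\label{stable}
Let $X=X^*\ne0$, $\tau(X)=0$ and $k>\kappa(X)$. There is $\varepsilon>0$ such that $\kappa(Y)\le k$ whenever $Y=Y^*$, $\tau(Y)=0$, $\tau(R_{X-Y})\le\varepsilon$ and $\|Y_\pm\|\le\|X_\pm\|+\varepsilon$.
\end{lem}

\begin{proof}
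Write $\kappa=\kappa(X)$. We first show that if $L_k(\gamma)=m$, then one of the two integrals in $L_k(\gamma)$ vanishes. Otherwise, the first point $(t_1,s_1)$ of $\gamma$ at which the integral reaches $m$ has $t_1,s_1>0$. The integral defining $L_\kappa$ is at least $m$ by then. Continuing from this point horizontally or vertically can add nothing to it, so $t_1+\kappa s_1\ge\alpha$ and $s_1+\kappa t_1\ge\beta$. Then both integrands of $L_k$ vanish near $(t_1,s_1)$, against the choice of that point.

Suppose now that the lemma fails for $\varepsilon_n\to0$. We get profiles $(a_n,b_n)$ and paths $\gamma_n=(t_n,s_n)$ for which \eqref{eq:id} is positive. The bound on $\tau(R_{X-Y})$ gives
\[
a_n(u+\varepsilon_n)\le a(u),\qquad a(u+\varepsilon_n)\le a_n(u),
\]
and likewise for $b$. Hence $(a_n,b_n)\to(a,b)$ in $L^1$. Passing to a subsequence, $\gamma_n\to\gamma$ with $L_k(\gamma)=m$. By the first paragraph and symmetry, we may assume that $\int_\gamma b(s+kt)\,ds=0$. So $\gamma$ follows the $t$-axis until $s+kt=\beta$. Since $b_n$ vanishes on $[\beta+\varepsilon_n,\infty)$, there are $\eta_n\to0$ such that $s_n\le\eta_n$ wherever $b_n(s_n+kt_n)>0$.

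We claim that for large $n$,
\[
b_n(kt)\le ka_n(t+k\eta_n)\qquad(t\ge0).
\]
Put $u=t+k\eta_n+\varepsilon_n$, so that $a(u)\le a_n(t+k\eta_n)$. If $kt-\varepsilon_n\ge\kappa u$, then $b_n(kt)\le b(\kappa u)\le\kappa a(u)$ by Lemma \ref{basic}. For the remaining $t$, the number $u$ tends to $0$ uniformly as $n\to\infty$. So for large $n$ we have $b_n(kt)\le\kappa a(0)+\varepsilon_n\le ka(u)$. This proves the claim. It shows that the last integrand in \eqref{eq:id} is nonpositive along $\gamma_n$, a contradiction.
\end{proof}

The first two parts of the next lemma are standard; compare \cite[Lemma 3.1]{CFY}.

\begin{lem}\label{fourier}
\begin{enumerate}
\item If $E_1,\dots,E_N$ is a partition of $I$ with $E_jXE_j=0$, then $W=\sum_je^{2\pi ij/N}E_j$ satisfies $W^N=I$ and $\sum_{j=0}^{N-1}W^{-j}XW^j=0$.
\item If $X_1+\dots+X_N=0$ in a von Neumann algebra $\N$, then $D=\diag(X_1,\dots,X_N)$ satisfies $F_jDF_j=0$ for a partition $F_1,\dots,F_N$ of the identity of $M_N(\N)$.
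\item If $X=X^*\in\M$ admits a partition as in (1), then it admits one with $\tau(E_j)=1/N$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (1) equals $N\sum_jE_jXE_j$. For (2), take the projections onto the Fourier basis of $\mathbb C^N$.

For (3), suppose that $\tau(E_i)>1/N>\tau(E_j)$. The kernel of $E_jXE_i$ inside $E_i$ has trace at least $\tau(E_i)-\tau(E_j)$. Any subprojection of this kernel may be moved from $E_i$ to $E_j$. Move enough to make one of the two traces equal to $1/N$, and repeat.
\end{proof}

\begin{thm}[Klyachko \cite{Kly}; see \cite{Ful}]\label{horn}
Let $\lambda^{1},\dots,\lambda^{N}\in\mathbb R^n$ be nonincreasing, with total sum zero. They are the spectra of Hermitian matrices with sum zero if and only if
\[
\sum_{j=1}^N\sum_{i\in I_j}\lambda^{j}_i\le0
\]
for all $0<d<n$ and all $d$-element sets $I_j\subseteq\{1,\dots,n\}$ whose Schubert classes have nonzero product in $H^*({\rm Gr}(d,n))$. Here $\{i_1<\dots<i_d\}$ corresponds to the Young diagram with rows $n-d+l-i_l$, $1\le l\le d$.
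\end{thm}

\begin{thm}[\cite{KRS}; see also {\cite[Section 2]{MR}}]\label{krs}
If $N\ge5$ and $y$ is rational with $y(N-y)\ge N$, then $yI$ is a sum of $N$ projections in some matrix algebra. If $y$ is irrational and $yI$ is a sum of $N$ projections on a nonzero Hilbert space, then $y(N-y)\ge N$.
\end{thm}

\section{Main theorem}

We begin with the lower bound. The upper bound is then proved for matrices and transferred to $\M$ up to an error of small support. Finally the error is removed with one more projection.

\begin{lem}\label{lower}
If $X=X^*\neq0$ and $E_jXE_j=0$ for a partition $E_1,\dots,E_N$ of $I$, then $\kappa(X)\le N-1$.
\end{lem}

\begin{proof}
Put $k=N-1$ and take $W$ from Lemma \ref{fourier}. Regard $\M$ as a corner of $\M\bar\otimes\mathcal B(\ell^2)$, and extend $X$ by zero and $W$ by the identity. Choose increasing families $(F_u)_{u\ge0}$ and $(G_u)_{u\ge0}$ of projections of trace $u$, with $F_u\perp G_v$ for all $u,v$, such that $X_+=\int a\,dF$ and $X_-=\int b\,dG$. Write $[P]=\bigvee_{j=0}^{k}W^jPW^{-j}$.

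By continuity it suffices to consider finite staircases. Let the $i$-th stair go from $(t_{i-1},s_{i-1})$ through $(t_{i-1},s_i)$ to $(t_i,s_i)$, where $t_0=s_0=0$. Put $v_i=s_i+kt_{i-1}$ and $u_i=t_i+ks_i$. We construct increasing sequences of projections, starting with $P_0=Q_0=0$, such that
\[
P_i\le F_{u_i},\quad Q_i\le G_{v_i},\quad\tau(P_i)=t_i,\quad\tau(Q_i)=s_i,\quad[P_i]\perp[Q_i].
\]
The projection $G_{v_i}$ is already orthogonal to $P_{i-1}$, and $P_{i-1}$ has only $k$ further conjugates. So $G_{v_i}\wedge[P_{i-1}]^\perp$ has trace at least $v_i-kt_{i-1}=s_i$. It contains $Q_{i-1}$, and we choose $Q_i$ between the two. In the same way we choose $P_i$ between $P_{i-1}$ and $F_{u_i}\wedge[Q_i]^\perp$.

A subprojection $p$ of $F_u$ of trace $h$ satisfies $\tau(X_+p)\ge\int_{u-h}^ua$. Apply this to $P_i-P_{i-1}$, and its analogue to $Q_i-Q_{i-1}$. If $P,Q$ are the last projections, the integral along the staircase is therefore at most
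\[
\tau(X_+P)+\tau(X_-Q)\le\tau(X_+[P])+\tau(X_-[P]^\perp)=m+\tau(X[P]).
\]
Since $[P]$ commutes with $W$, we have $\tau(X[P])=0$.
\end{proof}

\begin{lem}\label{split}
Let $(a,b)$ be $k$-balanced and let $L_k(\gamma)=m$. There are $k$-balanced profiles $(a',b')$ and $(a'',b'')$ such that, for bounded Borel $\varphi$ with $\varphi(0)=0$,
\begin{align*}
\int\varphi(a')&=\int_\gamma\varphi(a(t+ks))\,dt,&\int\varphi(b')&=k\int_\gamma\varphi(b(s+kt))\,dt,\\
\int\varphi(a'')&=k\int_\gamma\varphi(a(t+ks))\,ds,&\int\varphi(b'')&=\int_\gamma\varphi(b(s+kt))\,ds.
\end{align*}
In particular their distributions on $(0,\infty)$ add up to those of $a$ and $b$.
\end{lem}

\begin{proof}
Let $\gamma$ be the graph of $\sigma$. Up to countably many points, put
\[
a'(u)=a(u+k\sigma(u)),\qquad b'(v)=b(v+\sigma(v/k)).
\]
These functions are nonincreasing and have the stated distributions. By \eqref{eq:sigma} they have equal integrals.

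Given a nondecreasing $\sigma_1$, the function $\sigma_2(t)=\sigma_1(t)+\sigma(t+k\sigma_1(t))$ is nondecreasing; it is understood to be $\infty$ where $\sigma_1$ is. We have $a'(t+k\sigma_1)=a(t+k\sigma_2)$ and
\[
b'(kt+\sigma_1)=b\big(kt+\sigma_1+\sigma(t+\sigma_1/k)\big)\ge b(kt+\sigma_2).
\]
By \eqref{eq:sigma}, $(a',b')$ is $k$-balanced. Interchanging $a$ with $b$ and $t$ with $s$ gives $(a'',b'')$.
\end{proof}

\begin{prop}\label{matrix}
Let $X$ be a Hermitian $n\times n$ matrix of trace zero with $\kappa(X)\le k$, and let $N>k+2+1/k$ be an integer. Then some $N$ unitary conjugates of $X$ have sum zero.
\end{prop}

\begin{proof}
We represent a Hermitian matrix by its nonincreasing eigenvalue function $\lambda(u)=a(u)-b(1-u)$ on $(0,1)$. Call a matrix \emph{good} if $N$ of its conjugates have sum zero. Let $\F$ be the $L^1$-closure of the eigenvalue functions of good matrices of all sizes.

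\emph{Step 1: it suffices to show that the eigenvalue function of $X$ is in $\F$.}
A product of Schubert classes is nonzero exactly when a Littlewood--Richardson coefficient $c^\nu_{\pi_1\dots\pi_N}$ is nonzero for some $\nu$ in the $d\times(n-d)$ rectangle. Nonvanishing is preserved when all diagrams are transposed, and when all rows are multiplied by a positive integer $l$ \cite{Zel}. So it is preserved when every box is replaced by an $l\times l$ square. On the sets $I_j$, this replaces each index by a block of $l$ consecutive indices.

Hence each inequality of Theorem \ref{horn} for size $n$, written as an integral inequality for $\lambda$, holds for good matrices of size $nl$. By amplification it holds for all good matrices, and so on $\F$. Thus an $n\times n$ matrix whose eigenvalue function is in $\F$ is good.

\emph{Step 2: properties of $\F$.}
The set $\F$ is convex, by Theorem \ref{horn} applied in a common size. Taking direct sums shows that it is closed under \emph{mixtures}, that is, convex combinations of distributions. Rearrangement contracts $L^1$ distances, so $\delta(\lambda)={\rm dist}_{L^1}(\lambda,\F)$ is convex both for ordinary combinations and for mixtures.

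Next, $\F$ contains every $k$-balanced $\lambda$ with one positive and one negative value. By scaling and mixing with $0$, we may assume that the values are $r$ and $-1$, taken on sets of measure $x=1/(r+1)$ and $1-x$. Lemma \ref{basic} gives $1/k\le r\le k$, so $Nx(1-x)>1$. By approximation we may assume that $x$ is rational. Theorem \ref{krs} gives matrix projections with $\sum_jP_j=NxI$. After taking the direct sum of their cyclic permutations, each has normalized trace $x$. The matrices $(r+1)P_j-I$ then have eigenvalue function $\lambda$ and sum zero.

\emph{Step 3: reduction to two values.}
Let $\mathcal K$ be the set of nonincreasing $\lambda$ with integral zero that are $k$-balanced, take at most $n$ nonzero values, and have $a(0)+b(0)\le1$. It is compact in $L^1$ and contains a positive multiple of the eigenvalue function of $X$. On $\mathcal K$ put
\[
\Psi(\lambda)=\int_0^1\lambda^2+2\int_0^1u\,(a(u)+b(u))\,du\in[0,2].
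\]
The first term is affine for mixtures. The second equals $\int_0^\infty(|\{\lambda>y\}|^2+|\{\lambda<-y\}|^2)\,dy$, so it is strictly convex for mixtures. Let $\lambda$ maximize $\delta+\varepsilon\Psi$ on $\mathcal K$. We show that $\lambda$ has at most two nonzero values. Then $\delta(\lambda)=0$ by Step 2, so $\delta\le2\varepsilon$ on $\mathcal K$. As $\varepsilon>0$ is arbitrary, this gives $\mathcal K\subseteq\F$.

Suppose that $a$ has values $a_1>\dots>a_p>0$ with breakpoints $u_i$, that $b$ has values $b_1>\dots>b_q>0$ with breakpoints $v_j$, and that $p+q\ge3$. Keep the breakpoints fixed. The first integral in \eqref{eq:id} is a linear form $\ell_\gamma$ in the values. Its coefficients depend linearly on the points where $\gamma$ crosses the lines $t+ks=u_i$ and $s+kt=v_j$. For each order of crossing, these points range over a compact polytope: they must lie on their lines and have nonnegative, nondecreasing coordinates. Hence all $\ell_\gamma$ lie in the convex hull of finitely many of them.

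Assume first that every $\ell_\gamma$ vanishing at $\lambda$ is a multiple of the form $\int a-\int b$. Then every small change of the values that preserves $\int a-\int b$ and $a_1+b_1$ stays in $\mathcal K$. Since $p+q\ge3$, this makes $\lambda$ the midpoint of a segment in $\mathcal K$ on which $\Psi$ is strictly convex. That contradicts maximality.

Otherwise, some $\ell_\gamma$ vanishes at $\lambda$ and is not such a multiple. Apply Lemma \ref{split} to $\gamma$. Up to sign, the coefficients of $\ell_\gamma$ are the measures of the sets where $a'=a_i$ and $b'=b_j$. So the two new profiles are nonzero, and their distributions are not proportional. Dilate each to have total support length $\alpha+\beta$. This exhibits $\lambda$ as a proper mixture of two distinct elements of $\mathcal K$, which again contradicts maximality.
\end{proof}

The next lemma is of Weyl--von Neumann type.

\begin{lem}\label{wvn}
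Let $X=X^*\in\M$, $\tau(X)=0$ and $0<\varepsilon<1$. There are a projection $e$ commuting with $X$ and a self-adjoint $Z\in e\M e$ such that $\tau(I-e)$, $\|Z\|$ and $\tau(R_Z)$ are less than $\varepsilon$, and $Xe+Z$ has trace zero and lies in a full matrix subalgebra with unit $e$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and an integer $n>1/\delta$. Let $D\in M_n(\mathbb C)$ be real diagonal with distinct entries, and let $p$ be the projection onto $(1,\dots,1)$. The map
\[
(H,K,w)\mapsto i[H,D]+i\delta[K,p]+wp
\]
takes triples of two Hermitian matrices and a real number onto the Hermitian matrices. Indeed, a matrix orthogonal to its range commutes with $D$ and $p$, so it is scalar, and it is orthogonal to $p$. Complexify a right inverse of this map and tensor it with the identity of a von Neumann algebra $\N$. The implicit function theorem then gives $\rho>0$, independent of $\N$, with the following property. If $Y=Y^*\in M_n(\N)$ and $\|Y-D\otimes1\|<\rho$, then
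\[
e^{iH}Ye^{-iH}+e^{iK}\big(p\otimes(\delta+w)\big)e^{-iK}=(D+\delta p)\otimes1
\]
for some self-adjoint $H,K\in M_n(\N)$ and $w\in\N$ with $\|w\|<\delta$. So a perturbation of norm less than $2\delta$, with support of normalized trace $1/n$, makes $Y$ unitarily equivalent to a scalar matrix.

Consider the part of $X$ without eigenvalues, on a corner of trace $c$, and suppose that $c>0$. Write it as $\int_0^1\lambda\,dE$, where $\lambda$ is strictly decreasing and $\tau(E(J))=c|J|$. For all but countably many $\theta\in(0,1)$, the function $\lambda$ is continuous at the $n$ points $(i+\theta)/n$, $0\le i<n$. Let $D$ have these values of $\lambda$ as entries. For every interval $J$ in a small neighborhood of $\theta$, the preceding paragraph applies to $X$ on the sum of the $n$ equivalent projections $E((i+J)/n)$. Finitely many disjoint intervals of this kind, with $c|J|$ rational, cover $(0,1)$ up to measure $\delta$.

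From the pure point part of $X$, keep finitely many subprojections of eigenprojections, of rational traces, omitting trace at most $\delta$. We obtain $e$ and $Z$ with $\tau(I-e),\|Z\|,\tau(R_Z)\le2\delta$, such that $Xe+Z$ has finite spectrum and spectral projections of rational trace. It is thus diagonal in full matrix subalgebras of $e\M e$ of arbitrarily large size. Its trace is $O(\delta)$. Correct the trace by adding to $Z$ a multiple of a diagonal projection of trace between $\varepsilon/4$ and $\varepsilon/2$. For small $\delta$ all requirements are met.
\end{proof}

\begin{lem}\label{two}
Let $A,B$ be positive invertible elements of a von Neumann algebra $\N$. For $0\le T\le1$, let $S$ and $S'$ be the compressions of $A\oplus(-B)$ by the complementary isometries
\[
\begin{pmatrix}T^{1/2}\\(1-T)^{1/2}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}(1-T)^{1/2}\\-T^{1/2}\end{pmatrix}.
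\]
Then $\|A^{-1}\|^{-1}-\|B\|\le S+S'\le\|A\|-\|B^{-1}\|^{-1}$. Moreover:
\begin{enumerate}
\item $T$ can be chosen so that $S=0$.
\item Let $r\ge1$, $0<c<1$, and let $\eta>0$ be small enough in terms of $r$ and $c$. If $r-\eta\le A\le r$ and $1-\eta\le B\le1$, then every self-adjoint $S\in\N$ with $-1+c\le S\le r-c$ arises from some $T$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S+S'=\Phi(A)-\Phi(B)$ for the unital positive map $\Phi(Y)=T^{1/2}YT^{1/2}+(1-T)^{1/2}Y(1-T)^{1/2}$. This gives the bounds.

(1) The element $H=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2}$ satisfies $HAH=B$. Take $T=H^2(1+H^2)^{-1}$.

(2) The equation for $T$ is
\[
T=\frac{S+1+T^{1/2}(r-A)T^{1/2}-(1-T)^{1/2}(1-B)(1-T)^{1/2}}{r+1}.
\]
Put $\delta=c/(2r+2)$. If $\eta\le c/2$, the right side maps $\{\delta\le T\le1-\delta\}$ into itself. On this set the square root has Lipschitz constant at most $1/(2\sqrt\delta)$ in norm. So the map is a contraction when $\eta<\sqrt\delta$.
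\end{proof}

We now describe the procedure that removes the error. Fix $X=X^*$ of trace zero with $\|X_+\|=r\ge1=\|X_-\|$, and an integer $N\ge6$ with $N>r+3$. Put
\[
\ell=\lfloor r\rfloor,\qquad\theta=\ell+1-r,\qquad c=\theta/10 .
\]
Thus $N\ge\ell+4$. Fix $0<\eta\le c/(6N)$ small enough for Lemma \ref{two}(2). We call $1,\dots,N$ \emph{colors}.

\begin{defn}\label{state}
A \emph{configuration} is a partition
\[
I=E_1+\dots+E_N+P+Q+\sum_iR_i,
\]
together with a list of colors $\mathcal L_i$ for each \emph{piece} $R_i$, such that
\begin{enumerate}
\item $P,Q$ commute with $X$, with $XP\ge(r-\eta)P$ and $XQ\le(\eta-1)Q$;
\item $E_jXE_j=0$, and $E_jXR_i=0$ if $j\in\mathcal L_i$;
\item $R_iXR_{i'}=0$ if $i\ne i'$ and $\mathcal L_i\cap\mathcal L_{i'}\ne\emptyset$.
\end{enumerate}
The \emph{value} of a piece $R$ is $Y=RXR\in R\M R$. A piece with $f$ colors is \emph{admissible} if $f\ge2$ and
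\[
-1+c\le Y\le1-c+(f-2)(1-\eta).
\]
\end{defn}

The upper bound holds automatically if $f\ge\ell+2$. It also holds if $f\ge\ell+1$ and $Y\le r-1+3c$.

The following moves preserve (1)--(3) and can only increase the $E_j$. Projections taken from $P$ or $Q$ always commute with $X$, and are removed from $P$ or $Q$. Corners of equal trace are identified by partial isometries.

\emph{Cutting.} Split a piece along a projection that commutes with its value, both parts keeping the list. Or make a subprojection of $P$ into a piece with the full list.

\emph{Carrying.} Let $R$ have positive invertible value $Y$, and let $j$ be in its list. Take $q\le Q$ with $\tau(q)=\tau(R)$. By Lemma \ref{two}(1), $R+q=g+R'$ with $gXg=0$. Add $g$ to $E_j$, replace $R$ by $R'$, and delete $j$ from the list. If $y_1\le Y\le y_2$, the new value lies between $y_1-1$ and $y_2-1+\eta$. A piece with negative invertible value is carried in the same way against a subprojection of $P$; the new value is then at least $r-1-\eta$.

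\emph{Cancelling.} Let $R_1,\dots,R_h$ be pieces of equal trace whose lists contain a common set $\mathcal C$ of $h+1$ colors. Suppose that $S=-(Y_1+\dots+Y_h)$ satisfies $-1+c\le S\le r-c$. Take $p\le P$ and $q\le Q$ of that same trace. By Lemma \ref{two}(2), $p+q=g+R'$, where $X$ compresses to $S$ on $g$. On $R_1+\dots+R_h+g$ it then compresses to $\diag(Y_1,\dots,Y_h,S)$. Distribute this projection among the $E_j$, $j\in\mathcal C$, by Lemma \ref{fourier}(2). The new piece $R'$ receives all colors outside $\mathcal C$. Its value is within $\eta$ of $r-1-S$.

To verify (2) and (3) after a move, note that whatever is added to $E_j$ lies under pieces that had the color $j$ and projections taken from $P+Q$. The same is true of every new piece that has the color $j$. In a cancellation, $R'$ lies under $p+q$, which reduces $X$.

\begin{lem}\label{absorb}
There is $C=C(N,r)$ with the following property. Suppose that some configuration has only admissible pieces, of total trace $d$, and that $\tau(P)\ge Cd$. Then $N(X)\le N$.
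\end{lem}

\begin{proof}
We describe a \emph{round} of moves that halves $d$ and ends with admissible pieces.

\emph{Step 1.} While some piece has at least three colors and spectrum above $c$, cut it spectrally at $c$ and carry the upper part. Admissibility is preserved. At the end, every piece has at least two colors and $\|Y\|\le1-c$.

\emph{Step 2.} Take a piece with at least two colors and $-1+c\le Y\le y\le1-c$. Cancel it, with $h=1$. The new piece has $N-2$ colors and value between $-1+c-\eta$ and $y+r-1+\eta$. Now, $\ell$ times in succession, cut at $c$ and carry the upper part. The lower parts cut off have at least $N-1-\ell\ge3$ colors and satisfy
\[
-1+c-\eta\le Y\le c .
\]
Call them \emph{ready}. The piece left after $\ell$ carries has $N-2-\ell\ge2$ colors and satisfies
\[
-1+c\le Y\le y-\theta+(\ell+1)\eta\le y-\theta/2 .
\]
Repeat Step 2 with this piece. After at most $\lceil4/\theta\rceil$ repetitions it is zero, and only ready pieces remain. Their total trace is still $d$.

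\emph{Step 3.} Cut each ready piece spectrally at $y_0=-r/2+3c/4$. Cut the upper part into two halves of equal trace and cancel them, with $h=2$. Here $-2c\le S\le r-3c/2$.

The lower part is zero unless $r<2$. In that case $\ell=1$, and the lower part has at least $N-2\ge4$ colors. Halve it, create from $P$ a third piece of the same trace as each half, and cancel with $h=3$. Here
\[
-3c/2\le S\le2-2c+3\eta-r\le r-3c/2 .
\]
In both cases the new piece has at least $\ell+1$ colors and value between $-1+c$ and $r-1+3c$. So it is admissible. The total trace of the pieces is now $d/2$.

A round takes trace at most $Kd$ from each of $P$ and $Q$, where $K$ depends only on $N$ and $r$. Put $C=2K+2$. In any configuration, $\tau(XP)+\tau(XQ)+\sum_i\tau(Y_i)=0$. Therefore
\begin{equation}\label{eq:stock}
\tfrac12\tau(P)-d\le\tau(Q)\le2r(\tau(P)+d).
\end{equation}
Suppose that $\tau(P)\ge Cd$. Turn part of $P$ into a new piece, which is admissible, so that $\tau(P)=Cd$ for the new value of $d$. This does not change $\tau(P)+d$. By \eqref{eq:stock}, $\tau(Q)\ge Kd$, so a round can be performed. After it, $P$ has trace at least $(C-K)d\ge C\cdot d/2$, so the hypothesis holds again. Also, $\tau(P)+d$ has been multiplied by at most $(C+\frac12)/(C+1)$.

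Iterate. By \eqref{eq:stock}, the traces of $P$, $Q$ and the pieces tend to zero. The projections $E_j$ increase strongly to a partition of $I$, and $E_jXE_j=0$ holds in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The operator $\diag(U_j^*XU_j)\in M_N(\M)$ has the same profile as $X$. Apply Lemmas \ref{fourier}(2) and \ref{lower}.

(2) After multiplying $X$ by a real scalar, we may assume that $\|X_+\|=r\ge1=\|X_-\|$. By Lemma \ref{basic}, $r\le\kappa$. So $N>r+3$ and $N\ge6$. By Lemma \ref{fourier}, it suffices to find a configuration as in Lemma \ref{absorb}.

Choose $k>\kappa$ with $N-1>k+2+1/k$, and let $\varepsilon_0\in(0,1)$ be given by Lemma \ref{stable}. Fix nonzero $P,Q$ as in Definition \ref{state}(1), with $\tau(X(P+Q))=0$ and $\tau(P+Q)<\varepsilon_0/2$. For small $\varepsilon>0$, apply Lemma \ref{wvn} in the corner of $I-P-Q$ to get $e$ and $Z$. Then $\kappa(Xe+Z)\le k$ by Lemma \ref{stable}.

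The element $Xe+Z$ lies in a copy of $M_n(\mathbb C)$, which extends to a unital copy of $M_{N-1}(M_n(\mathbb C))$ in $e\M e$. By Proposition \ref{matrix} and Lemma \ref{fourier}(2), there is a partition $F_1,\dots,F_{N-1}$ of $e$ with $F_j(Xe+Z)F_j=0$. So $Z_j=F_jXF_j$ has norm less than $\varepsilon$, and its range projection $G_j$ has trace less than $\varepsilon$.

Put $\rho=\varepsilon^{1/4}$. For $2\le j\le N-1$, take from $P$ and $Q$ mutually orthogonal projections $p_j$ and $q_j$ of trace $\tau(G_j)$. Lemma \ref{two}(2) gives a partial isometry $v_j$ from $G_j$ onto some $g_j\le p_j+q_j$ with $v_j^*Xv_j=-\rho^{-2}Z_j$, an operator of norm at most $\rho^2$. Put
\[
w_j=\frac{G_j+\rho v_j}{\sqrt{1+\rho^2}},\qquad w_j'=\frac{\rho G_j-v_j}{\sqrt{1+\rho^2}}.
\]
These are partial isometries whose ranges partition $G_j+g_j$, and $w_j^*Xw_j=0$. Since $(F_j-G_j)X(F_j+g_j)=0$, the projection $E_j=F_j-G_j+w_jw_j^*$ satisfies $E_jXE_j=0$.

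Let $w'=\sum_{j=2}^{N-1}w_j'$ and $F=F_1+w'w'^*$. We have
\[
\|F_1XF_1\|\le\varepsilon,\qquad\|F_1Xw'\|\le\rho r,\qquad\|w'^*Xw'\|\le\rho^2(r+1).
\]
So $\|FXF\|\le1-c$ for small $\varepsilon$. The range projection $R_1$ of $FXF$ has trace at most $\tau(G_1)+2\tau(w'w'^*)\le2N\varepsilon$. Put $E_1=F-R_1$ and $E_N=0$, and take the following pieces:
\begin{itemize}
\item $R_1$, with the list $\{1,N\}$;
\item $R_j=p_j+q_j-g_j$ for $2\le j\le N-1$, with all colors except $1,j,N$;
\item $R_N=I-P-Q-e$, formed with the original $P$ and $Q$, with all colors.
\end{itemize}
The projections $e$, $p_j+q_j$ and $R_N$ reduce $X$, and the list of $R_1$ is disjoint from those of $R_2,\dots,R_{N-1}$. So, with what remains of $P$ and $Q$, this is a configuration.

The piece $R_1$ is admissible. So are $R_2,\dots,R_{N-1}$, since they have $N-3\ge\ell+1$ colors and values within $\eta+\rho^2$ of $r-1$. Cut $R_N$ at $-1+c$ and carry its lower part against $P$; both resulting pieces are admissible. The total trace of the pieces and the trace taken from $P$ and $Q$ are $O(\varepsilon)$, while $P$ and $Q$ were fixed before $\varepsilon$. Hence Lemma \ref{absorb} applies for small $\varepsilon$.

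(3) Let $\tau(p)=1/(r+1)$ and $X_r=(r+1)p-I$. Then $\kappa(X_r)=r$ by Lemma \ref{basic}. For integer $r$, Lemma \ref{fourier}(2) and part (1) give $N(X_r)=r+1$. In general, if $E_jX_rE_j=0$ for a partition $E_1,\dots,E_N$ of $I$, then the operators $(r+1)pE_jp$ are projections with sum $(r+1)p$. For irrational $r$, Theorem \ref{krs} gives $(r+1)(N-r-1)\ge N$, that is, $N\ge r+2+1/r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norm}]
Put $y=2\|X\|/\|X\|_1\ge2$. By Lemma \ref{basic}, $\kappa+1/\kappa\le y+1/y<y+1$. For $X_r$ we have $y=r+1=\kappa+1$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sums} and \ref{nil}]
In the corner of $G$, the operator $A$ has normalized trace one. By \cite[Lemma 3.2]{CFY}, such an operator is a sum of $N$ projections if and only if $E_jAE_j=E_j$ for a partition $E_1,\dots,E_N$ of $G$. Projections with sum $A$ lie under $R_A$, so they belong to $\M$. Hence the least number is $N(A-G)$.

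If $E_jXE_j=0$ for $j=1,\dots,N$, then $Z=2\sum_{i<j}E_iXE_j$ has real part $X$ and $Z^N=0$. Conversely, if $Z^N=0$, the projections $E_j$ onto $\ker Z^j\ominus\ker Z^{j-1}$ form a partition of $I$ with $E_jZE_j=0$. So the least order is $N(X)$. Both theorems now follow from Theorem \ref{main}.
\end{proof}

\section{Finite sums of projections in infinite factors}

In this section $\M$ is a $\sigma$-finite factor of type ${\rm I}_\infty$ or ${\rm II}_\infty$ with trace $\Tr$. In type ${\rm I}$, minimal projections have trace one.

\begin{lem}\label{nec}
If $X=X^*\in\J$ and $E_jXE_j=0$ for a partition $E_1,\dots,E_N$ of $I$, then \eqref{eq:dil} holds.
\end{lem}

\begin{proof}
Let $t>0$, an integer in type ${\rm I}$. Choose a projection $P$ with $\Tr(P)\le t$ and $\Tr(XP)=G_+(t)$. As in Lemma \ref{lower}, $\Tr(X[P])=0$. Hence
\[
G_+(t)=-\Tr(X([P]-P))\le G_-(Nt).
\]
In type ${\rm I}$ this extends to all $t$, since $G_+$ is affine between integers and $G_-$ is concave. The other inequality is symmetric.
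\end{proof}

\begin{prop}\label{suf}
If $X=X^*\in\J$ satisfies \eqref{eq:dil}, then $R_X$ has a partition $(E_j)$ with $E_jXE_j=0$.
\end{prop}

\begin{proof}
We may take $k$ to be an integer. If one of $X_\pm$ has finite range projection, then \eqref{eq:dil} shows that the other does too and that $\Tr(X)=0$. Then Theorem \ref{main} or Lemma \ref{fourier}(2) applies. So let both range projections be infinite.

Write $R_{X_+}=\sum_{i\ge1}p_i$ and $R_{X_-}=\sum_{i\ge1}q_i$, where $p_i,q_i$ have trace one, commute with $X$, and carry the singular values $\mu_u(X_\pm)$ for $i-1\le u<i$. Put
\[
a_i=\Tr(Xp_i),\quad b_i=-\Tr(Xq_i),\quad h_i=\min(a_i,b_i),\quad M_i=\max(a_i,b_i).
\]
Then $Xp_i\ge a_{i+1}p_i$ and $\|Xp_{i+1}\|\le a_i$, and similarly for $-X$ on the $q_i$. By \eqref{eq:dil},
\[
ki\,a_{2ki}\le G_+(2ki)-G_+(ki)\le G_-(2k^2i)-G_-(i)\le2k^2i\,b_i .
\]
With the symmetric estimate, this gives
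\begin{equation}\label{eq:Mh}
M_{2ki}\le2kh_i .
\end{equation}

\emph{Step 1: an ordering with small partial sums.}
For $j\ge1$ and $i=4kj$, call $p_i+q_i+p_{i+1}+q_{i+1}$ the $j$-th \emph{link}, and give it index $i$. The \emph{items} are the links and the remaining projections $p_i$ and $q_i$, the latter having index $i$. The \emph{weight} of an item $J$ is $\Tr(XJ)$. We claim that the items can be listed as $J_1,J_2,\dots$ so that, for some integer $C$,
\begin{equation}\label{eq:order}
|s_n|,\ \|XJ_n\|\le Ch_{\lceil n/C\rceil},\qquad\text{where }s_n=\sum_{l\le n}\Tr(XJ_l).
\end{equation}

Let $\mathcal S(u,v)$ consist of the items $p_i$ with $i\le u$, the items $q_i$ with $i\le v$, and the links of index at most $\max(u,v)$. Counting those inside links, $\mathcal S(u,2ku)$ covers all $q_i$ with $i\le2ku$ and at most $2u$ of the $p_i$. So its weight is at most $G_+(2u)-G_-(2ku)\le0$. Similarly $\mathcal S(2ku,u)$ has nonnegative weight.

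Pass from the first set to the second through $\mathcal S(2ku,2ku)$, one item at a time. Each step changes the weight by at most $M_u$. So we meet a set $\mathcal S_u$ whose weight is at most $M_u$ in absolute value. It contains all items of index at most $u$, and none of index greater than $2ku$.

As $u$ runs through the powers of $2k$, the sets $\mathcal S_u$ increase and exhaust the items. List $\mathcal S_1$ first, and then the successive differences $\mathcal S_{2ku}\setminus\mathcal S_u$. Within a difference, choose at each stage an item whose weight has sign opposite to the current partial sum, if there is one. These items have $\|XJ\|\le M_u$ and weights at most $2M_u$ in absolute value. The initial and final sums are at most $M_u$ in absolute value, so $|s_n|\le2M_u$ throughout. The positions involved satisfy $n\le8k^2u$. Now \eqref{eq:order} follows from \eqref{eq:Mh}, after enlarging $C$ to cover finitely many initial terms.

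\emph{Step 2: finite blocks of trace zero.}
For $\nu\ge1$ put $i_\nu=4k(2C+1)\nu+2$ and $w_\nu=h_{i_\nu}/2$, and let $D=Ci_2$. Since $(\nu-1)i_2\ge i_\nu$ for $\nu\ge2$, \eqref{eq:order} gives
\begin{equation}\label{eq:w}
|s_n|,\ \|XJ_n\|\le2Cw_\nu\qquad(\nu\ge2,\ n\ge(\nu-1)D).
\end{equation}
In particular $z_\nu=s_{\nu D}/(2C)$ satisfies $|z_\nu|\le w_{\nu+1}\le w_\nu$.

Assign to $\nu$ the links with numbers $(2C+1)(\nu-1)<j\le(2C+1)\nu$. On each of them $|X|\ge2w_\nu$. Take such a link, of index $i$, and a real $z$ with $|z|\le w_\nu$. Lemma \ref{two}(1), applied to $X\mp z$, gives projections $g^+\le p_i+q_i$ and $g^-\le p_{i+1}+q_{i+1}$ of trace one with
\[
g^\pm Xg^\pm=\pm zg^\pm,\qquad g^+Xg^-=0 .
\]
Do this with $z=z_\nu$ in $2C$ of the links assigned to $\nu$, and with $z=w_\nu$ in the last one. Remove $g^++g^-$ from each link. This does not change its weight.

Let $H_\nu$ be the sum of the following projections:
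\begin{itemize}
\item the items $J_n$, so reduced, with $(\nu-1)D<n\le\nu D$;
\item the $2C$ projections $g^-$ built with $z_\nu$;
\item if $\nu\ge2$, the $2C$ projections $g^+$ built with $z_{\nu-1}$;
\item the two projections built with $w_\nu$.
\end{itemize}
The $H_\nu$ are orthogonal, have sum $R_X$, and have bounded traces. By the choice of $z_\nu$, the operator $X_\nu=H_\nu XH_\nu$ has trace zero. It is the direct sum of its parts under the original items, so $\|X_\nu\|\le2Cw_\nu$ for $\nu\ge2$ by \eqref{eq:w}. Also $\Tr(|X_\nu|)\ge2w_\nu$.

Hence there is $N_0$, independent of $\nu$, such that $H_\nu$ has a partition into $N_0$ projections on which $X$ compresses to zero. In type ${\rm II}$ this is Corollary \ref{norm}. In type ${\rm I}$ it is Lemma \ref{fourier}(2), since the ranks are bounded.

\emph{Step 3: assembling the blocks.}
For $\nu\ne\nu'$, we have $H_\nu XH_{\nu'}=0$ unless $H_\nu$ and $H_{\nu'}$ meet a common link. Each $H_\nu$ meets boundedly many links, and each link meets at most three of the $H_\nu$. A graph of bounded degree has a finite coloring. So the indices $\nu$ fall into finitely many classes such that $H_\nu XH_{\nu'}=0$ for distinct $\nu,\nu'$ in one class. For each class and each $j\le N_0$, add up the $j$-th projections of its blocks. These sums form the required partition.
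\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Part (1) follows from Lemma \ref{nec} and Proposition \ref{suf}, since the kernel of $X$ may be added to any block.

For (2) we use the Gram matrix, as in \cite{CW,HKNZ}. Let $A=P_1+\dots+P_N$. Let $V\in M_N(\M)$ have first row $(P_1,\dots,P_N)$ and other rows zero, and put $G=\diag(P_1,\dots,P_N)$. Then $X=V^*V-G$ has zero diagonal blocks. By polar decomposition of $V$, on the range of $G$ it is equivalent to $(A-R_A)\oplus(-F)$, where $F=G-R_{V^*V}$.

As $\|A\|_e\le1$, the image of $X$ modulo $M_N(\J)$ is negative. It has zero diagonal blocks, so it is zero. Thus $A-R_A\in\J$ and $F$ is finite, and we may replace $F$ by an equivalent projection of $\M$. Lemma \ref{nec} gives \eqref{eq:dil}.

Conversely, suppose that $X=(A-R_A)\oplus(-F)$ is as in (2), and put $G=R_A\oplus F\ge R_X$. By Proposition \ref{suf}, $G$ has a partition with $E_jXE_j=0$. The operator $B=X+G=A\oplus0$ then satisfies $E_jBE_j=E_j$. So the operators $B^{1/2}E_jB^{1/2}$ are projections with sum $A\oplus0$.
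\end{proof}

\begin{rem}
Let $K\in\mathcal B(\mathcal H)$ be self-adjoint and compact, with eigenvalues $c_i$ and $-2c_i$, where $c_i=1/(i\log i)$ for $i\ge3$. Then $K_+$ and $K_-$ generate the same ideal and both have infinite trace. However, $G_-(t)/G_+(kt)\to2$ for every $k$, and adding a summand $-F$ only increases $G_-$. So $I+K$ is not a finite sum of projections.
\end{rem}

\end{document}
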